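# The position of the square-integrable representations in the representations induced from their cuspidal support

Claude

*Autonomous unpublished manuscript*

**Summary:** *Let $G$ be a connected reductive group over a non-archimedean local field and $\sigma$ a cuspidal representation of a Levi subgroup $M$. Heiermann proved that $i_P^G\sigma$ has a square-integrable subquotient precisely when $\sigma$ is a pole of Harish-Chandra's $\mu$-function of order equal to the parabolic rank of $M$. We determine, for every $P$, when it has a square-integrable subrepresentation or quotient. We also determine, for each square-integrable representation, all the $P$ for which it embeds, and its cuspidal Jacquet multiplicities up to one integer factor coming from an $R$-group. The answers are closed formulas in the pole orders of the partial $\mu$-functions. They come from a finite resolution of the square-integrable representations by induced representations. There is no restriction on the group, on the field or on the regularity of $\sigma$.*

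**Contents**

Introduction

1. Notation and preliminaries
2. Passage to a graded Hecke algebra
3. The grading defined by the poles of the $\mu$-function
4. Highest weights
5. The truncated complex
6. The position of the square-integrable representations

Appendix A: The case of a split group of type $G_2$

References

## Introduction

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$. Fix a Levi subgroup $M$ of parabolic rank $n$, and an irreducible cuspidal representation $\sigma$ of $M$ on which the split centre of $G$ acts by a unitary character. Let $\mathcal E_2(G,\sigma)$ be the set of irreducible square-integrable representations of $G$ with cuspidal support $\sigma$. The main consequence of Heiermann's spectral decomposition [H, 8.2, 8.6, 8.7] is the following.

> **(H)** The order of the pole of Harish-Chandra's $\mu$-function at $\sigma$ is at most $n$. It equals $n$ if and only if $\mathcal E_2(G,\sigma)\neq\emptyset$.

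This decides whether $i_P^G\sigma$ has a square-integrable subquotient, a question which does not depend on $P$. The position of these subquotients does depend on $P$. Heiermann observes that his residue identities contain information on this position. He extracts it in the regular case and leaves the general case open.

We show that the position is also governed by orders of poles, provided one uses all the partial functions $\mu_{P|P'}$. Let $m_P(\pi)$ be the multiplicity of $\sigma$ in the normalized Jacquet module of $\pi$ along $P$. An irreducible $\pi$ embeds in $i_P^G\sigma$ exactly when $m_P(\pi)\ne0$. If $\sigma$ is a pole of order $n$, we prove that

$$\sum_{\pi\in\mathcal E_2(G,\sigma)}m_P(\pi)\,m_{P'}(\pi)=\frac1{(-2)^n\,n!}\sum_{w\in W_\sigma}\ \sum_{j=0}^n(-1)^j\sum_{C_1\in\mathscr C_j(C)}\bigl(d(C,C_1)+d(C_1,wC')\bigr)^n. \tag{\#}$$

Here $W_\sigma$ is the stabilizer of $\sigma$, and $C,C'$ are the chambers containing $P,P'$ for the root system attached to $\sigma$. The integer $d(C,C')$ is the order of the pole of $\mu_{P|P'}$ at $\sigma$. The set of chambers $\mathscr C_j(C)$ is defined by a sign condition on the real part of $\sigma$ (see **1.2**).

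Taking $P'=P$ gives a criterion for $i_P^G\sigma$ to have a square-integrable subrepresentation (**6.2**). The individual numbers $m_P(\pi)$ are then obtained from minors of a matrix of the same form (**6.3**).

Formula (#) is the graded Euler characteristic of an exact sequence

$$0\to\bigoplus_{\pi\in\mathcal E_2(G,\sigma)}\pi^{\oplus m_P(\pi)}\to\bigoplus_{C_1\in\mathscr C_0(C)}\mathcal I_{C_1}\to\cdots\to\bigoplus_{C_1\in\mathscr C_n(C)}\mathcal I_{C_1}\to0, \tag{\#\#}$$

in which $\mathcal I_{C_1}$ is induced from $\sigma$ together with all its derivatives in the unramified directions. For arbitrary $\sigma$ we obtain a similar resolution with "tempered" in place of "square-integrable", and a criterion for the existence of a tempered subrepresentation.

Two things are not computed here. One is the exact dimension of $\operatorname{Hom}_G(\pi,i_P^G\sigma)$, of which we decide only the vanishing. The other is the factor $e_\pi$ of **6.3**, which depends on the cocycle of an $R$-group and equals $1$ when that group is trivial. Statement (H) is used, not reproved.

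The position problem for regular $\sigma$ goes back to Casselman [Cs] and Silberger [S2]. For affine Hecke algebras, Opdam [O] identifies $\sum_\pi\deg(\pi)m_P(\pi)$ with a local residue defined by successive shifts of contours. In the Iwahori-spherical case of a split group, the $m_P(\pi)$ can be read from the geometry of Kazhdan and Lusztig [KL], as in the work of Reeder [R]. For the classical types there are recursive algorithms, due to Ciubotaru, Kato and Kato [CKK] and to Atobe [At]. Our formulas use neither a classification of the discrete series nor any knowledge of the possible reducibility points. To our knowledge, (#) and (##) are new even in the Iwahori-spherical case.

Besides (H), the proof relies on Solleveld's description of Bernstein blocks [So1] and on a vanishing theorem of Chan [Ch]. Several ideas are borrowed.

- The grading of section 3 is due to Brundan–Kleshchev [BK] and Rouquier [Ro] in type $A$, and to Denomme [D] in general. Antor [An] uses a similar formula for graded dimensions to compute characters for $GL_n$.
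- The argument of section 4 is that of Evens [E] and Evens–Mirković [EM]; see also [AO] and [Ma].
- The complex of section 5 is Aubert's complex [Au], cut off in the manner of Arthur's truncation [Ar]. The resulting signs are those of Goresky, Kottwitz and MacPherson [GKM] for the discrete series of real groups. Its Euler characteristic is an analogue of Reineke's inversion of the Harder–Narasimhan recursion [Re].

Section 1 fixes the notation, and section 2 translates the problem into one about a graded Hecke algebra. Section 3 shows that the pole orders define a grading on a completion of this algebra. Section 4 supplies an order on the weights which separates the simple modules. The resolution is constructed in section 5, and the main results are stated and proved in section 6. The appendix treats the singular point of $G_2$ left aside in [H, A.3]. The statements of section 6 can be read directly after section 1 and **4.1**.

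## 1. Notation and preliminaries

**1.1** Let $T_M$ be the split centre of $M$, let $\mathcal P(M)$ be the set of parabolic subgroups with Levi factor $M$, and put $W(M)=N_G(M)/M$. We give $a_M^*$ a $W(M)$-invariant inner product and put $V=a_M^{G*}$, so that $\dim V=n$. For $\nu\in a_M^*$, let $\chi_\nu$ be the corresponding positive unramified character, with $\chi_\nu=|\nu|_F$ when $\nu$ is a rational character. Write
$$\sigma=\sigma_0\otimes\chi_\lambda,\qquad\sigma_0\text{ unitary},\quad\lambda\in V.$$
Let $W_\sigma$ be the stabilizer in $W(M)$ of the class of $\sigma$. Each $P\in\mathcal P(M)$ has an open chamber in $V$. Induction and Jacquet functors are normalized.

Let $\pi$ be irreducible with cuspidal support $\sigma$. We use the following facts [Cs], [W].

- The representation $\pi$ embeds in $i_P^G\sigma$ if and only if $m_P(\pi)\ne0$. It is a quotient of $i_P^G\sigma$ if and only if $m_{\bar P}(\pi)\neq0$.
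- (Casselman's criterion.) It is tempered, resp. square-integrable, if and only if, whenever $m_P(\pi)\ne0$, the form $\langle\lambda,\cdot\rangle$ is $\ge0$, resp. $>0$, on the nonzero points of the closed chamber of $P$.

**1.2** The $\mu$-function is the product of the corank one functions $\mu^{M_\alpha}$, where $\alpha$ runs over the reduced roots of $T_M$ up to sign. Let $\Phi$ be the set of reduced roots with $\mu^{M_\alpha}(\sigma_0)=0$. We recall the following from [H, 4.1] and [So1].

The set $\Phi$ is a root system, which need not span $V$. The stabilizer of $\sigma_0$ in $W(M)$ is $W\rtimes R$, where $W$ is the Weyl group of $\Phi$ and $R$ is the stabilizer of a fixed chamber $C_+$ of $\Phi$. For $\alpha\in\Phi$, the function $\nu\mapsto\mu^{M_\alpha}(\sigma_0\otimes\chi_\nu)$ on $V$ has a double zero along $\langle\alpha,\nu\rangle=0$ and simple poles along $\langle\alpha,\nu\rangle=\pm k_\alpha$, for some $k_\alpha>0$. It has no other zero or pole. For $\alpha\notin\Phi$ it has no zero or pole on $V$. The function $k$ is invariant under $W\rtimes R$.

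From now on, "chamber" means chamber of $\Phi$ in $V$. We write $\Delta_C$ for the base of a chamber $C$, and $\Delta$ for that of $C_+$. We say that $P$ *lies in* $C$ if the chamber of $P$ is contained in $C$. For $\alpha\in\Phi$ put
$$d_\alpha=\begin{cases}1&\text{if }\langle\alpha,\lambda\rangle=\pm k_\alpha,\\-2&\text{if }\langle\alpha,\lambda\rangle=0,\\0&\text{otherwise,}\end{cases}\qquad\qquad d(C,C')=\sum_{\alpha>0\text{ on }C,\ \alpha<0\text{ on }C'}d_\alpha .$$
If $P$ and $P'$ lie in $C$ and $C'$, then $d(C,C')$ is the order of the pole of $\mu_{P|P'}$ at $\sigma$, in the sense of [H, 3.4]. In particular, $d(C,-C)$ is the order of the pole of $\mu$. The function $d$ is symmetric and $W_\sigma$-invariant.

*Definition:* Suppose that $\lambda$ is in the span of $\Phi$. A chamber $C_1$ belongs to $\mathscr C_j(C)$ if the following two subsets of $\Delta_{C_1}$ are equal and have $j$ elements:

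- the roots which are negative on $C$;
- the roots which have a strictly negative coefficient in the expansion of $\lambda$ in the basis $\Delta_{C_1}$.

**1.3 Lemma:** *The number $m_P(\pi)$ depends only on the chamber in which $P$ lies.*

*Proof:* It suffices to compare adjacent $P,P'$ separated by a root $\alpha\notin\Phi$. By exactness and transitivity of Jacquet functors, we may assume that $G=M_\alpha$ and that $\pi$ is irreducible with cuspidal support $\sigma$.

If a nontrivial element of $W(M)$ fixes $\sigma$, conjugation by it gives the equality. Otherwise $i_P^G\sigma$ is irreducible, because $\mu^{M_\alpha}$ has no pole at $\sigma$ ([S1, 5.4.2]; see also [So2, Corollary 1.1]). Both multiplicities are then $1$, by the geometric lemma. □

Casselman's criterion now reads as follows. The representation $\pi$ is tempered if and only if $\lambda$ is a nonnegative combination of $\Delta_C$ for every chamber $C$ on which $m_P(\pi)\neq0$. It is square-integrable if and only if, in addition, $\Phi$ spans $V$ and all these coefficients are positive.

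In particular, $i_P^G\sigma$ has no tempered subquotient when $\lambda$ is outside the span of $\Phi$. **We assume from now on that $\lambda$ is in this span.** By (H), this holds whenever $\sigma$ is a pole of order $n$.

**1.4 Lemma:** *If $\sigma$ is a pole of order $n$, every irreducible tempered representation with cuspidal support $\sigma$ is square-integrable.*

*Proof:* Such a representation is a summand of a representation induced from some $\tau\in\mathcal E_2(M',\sigma)$, with $M'\supseteq M$. By (H), $\mu^{M'}$ has a pole of order $\dim a_M^{M'*}$ at $\sigma$.

The $\mu$-function on the unramified twists of $\tau$ is the restriction of $\mu/\mu^{M'}$ to the twists of $\sigma$ by unramified characters of $M'$. It is regular at $\tau$ ([W, IV.3], [H, 8.3]). No zero or polar hyperplane of a factor of $\mu/\mu^{M'}$ contains this set of twists. Restricting to a generic line, we find that the order of the pole of $\mu/\mu^{M'}$ at $\sigma$ is $\le0$. Hence $n\le\dim a_M^{M'*}$, and $M'=G$. □

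**1.5** Let $\mathscr R$ be the category of smooth representations of $G$ with the following properties:

- they are unions of subrepresentations of finite length;
- their irreducible subquotients have cuspidal support $\sigma$;
- $T_G$ acts on them by the same character as on $\sigma$.

An object is called tempered if its irreducible subquotients are. The largest tempered subobject of $X$ is denoted by $X^{\rm temp}$.

Let $M$ act on the space $\mathbb C[a_M^G]$ of polynomial functions on $a_M^G$ by translation through $H_M^G$, as in [H, §5]. Put
$$\mathcal I_P=i_P^G\bigl(\sigma\otimes\mathbb C[a_M^G]\bigr).$$
The constants give an inclusion $i_P^G\sigma\subset\mathcal I_P$.

By the structure of cuspidal components [B], $\sigma\otimes\mathbb C[a_M^G]$ is the injective hull of $\sigma$ among the locally finite representations of $M$ on which $T_G$ acts by the given character. By Frobenius reciprocity, $\mathcal I_P$ is therefore injective in $\mathscr R$, and
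$$\dim\operatorname{Hom}_G(\pi,\mathcal I_P)=m_P(\pi)$$
for irreducible $\pi$. An injective object of $\mathscr R$ is determined by its socle. Hence $\mathcal I_P$ depends, up to isomorphism, only on the chamber $C$ in which $P$ lies. We also denote it by $\mathcal I_C$.

## 2. Passage to a graded Hecke algebra

**2.1** Let $S$ be the algebra of complex polynomial functions on $V$. We regard a root $\alpha$ as the function $\langle\alpha,\cdot\rangle$. The graded Hecke algebra $\mathbb H$ [L] is the vector space $\mathbb C[W]\otimes S$, with both factors as subalgebras and with the relations
$$T_sf-s(f)T_s=k_\alpha\,\partial_\alpha f,\qquad \partial_\alpha f=\frac{f-s(f)}{\alpha}\qquad(s=s_\alpha,\ \alpha\in\Delta).$$
Its centre is $Z=S^W$. The Iwahori–Matsumoto involution $T_s\mapsto-T_s$, $f(x)\mapsto f(-x)$ changes the sign of the weights of a module. Duality with respect to the anti-involution $T_w\mapsto T_{w^{-1}}$, $f\mapsto f$ preserves the weights.

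For $I\subseteq\Delta$, let $V_I$ be the span of $I$, and let $W_I$ be the subgroup generated by the corresponding reflections. Let $W^I$ be the set of $u\in W$ with $uI\subset\Phi^+$. The subalgebra $\mathbb H_I=\mathbb C[W_I]\otimes S$ is the tensor product of the graded Hecke algebra $\mathbb H^I$ of $(V_I,I)$ with the polynomial functions on $V_I^\perp$. The weights of $\mathbb H\otimes_{\mathbb H_I}U$ are the $u\nu$, with $u\in W^I$ and $\nu$ a weight of $U$.

A weight is *tempered* if it is a nonnegative combination of $\Delta$, and a module is tempered if all its weights are. When $\Delta$ spans $V$, a simple module is *discrete* if all the coefficients of all its weights are positive.

Let $\mathscr R^\circ$ be the category of locally finite $\mathbb H$-modules with weights in $W\lambda$. To the chamber $C=xC_+$, with $x\in W$, we attach the weight
$$\nu_C=x^{-1}\lambda .$$
This identifies $W\lambda$ with the set of orbits of chambers under the stabilizer $W_\lambda$ of $\lambda$ in $W$. We write $m_C(X)$ for the dimension of the generalized $\nu_C$-weight space of $X$.

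**2.2** We use the following theorem of Solleveld [So1, Theorem B].

**Theorem:** *There is a $2$-cocycle $\natural$ on $R$ and an equivalence between:*

- *the finite length representations of $G$ with cuspidal supports among the $\sigma_0\otimes\chi_\nu$, $\nu\in a_M^*$;*
- *the finite-dimensional modules with real weights over the crossed product of $\mathbb C[R,\natural]$ with the graded Hecke algebra of $(a_M^*,\Phi,k)$.*

*It is compatible with Jacquet functors. In particular, for a certain $P_+$ lying in $C_+$, the multiplicity of the weight $\nu$ is that of $\sigma_0\otimes\chi_\nu$ in the Jacquet module along $P_+$.*

The involutions of **2.1** allow us to use left modules and this choice of signs. By the construction of the equivalence, $t\in T_G$ acts through the function $\nu\mapsto\sigma_0(t)\chi_\nu(t)$. Hence $\mathscr R$ is equivalent to the category of locally finite $\mathbb H\rtimes\mathbb C[R,\natural]$-modules with weights in $(W\rtimes R)\lambda$.

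Restricting to $\mathbb H$ and keeping the weights in $W\lambda$ defines a functor $\operatorname{res}:\mathscr R\to\mathscr R^\circ$. Induction from $\mathbb H$ defines $\operatorname{ind}:\mathscr R^\circ\to\mathscr R$. These functors are exact and adjoint to each other on both sides. By Clifford theory they preserve semisimplicity. Conjugation and Lemma **1.3** give
$$m_P(\pi)=m_C(\operatorname{res}\pi)\qquad\text{if $P$ lies in $C$.}\tag{2.2.1}$$

The stabilizer $R_\lambda$ of $W\lambda$ in $R$ is isomorphic to $W_\sigma/W_\lambda$. If $r\in R_\lambda$ is the image of $w\in W_\sigma$, then
$$\operatorname{res}\operatorname{ind}X=\bigoplus_{r\in R_\lambda}{}^rX,\qquad m_C({}^rX)=m_{w^{-1}C}(X).\tag{2.2.2}$$

By **1.3** and (2.2.1), an object of $\mathscr R$ is tempered if and only if its image under res is. Likewise, an irreducible $\pi$ is square-integrable if and only if the constituents of $\operatorname{res}\pi$ are discrete. Since $R$ permutes $\Delta$, the functor ind preserves temperedness. By adjunction,
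$$(\operatorname{ind}X)^{\rm temp}=\operatorname{ind}(X^{\rm temp}).\tag{2.2.3}$$

**2.3** We also use a theorem of Chan [Ch, Theorem 1.2]. It is the algebraic counterpart of a theorem of Meyer [Me].

**Theorem:** *Suppose that the roots span the ambient space. If $\delta$ is a discrete module and $X$ is a simple tempered module, then $\operatorname{Ext}^i(X,\delta)=0$ for all $i\geq1$.*

The duality of **2.1** gives $\operatorname{Ext}^i(\delta,X)=0$ as well. Both statements extend by dévissage to all finite-dimensional tempered $X$. We shall apply them to the algebras $\mathbb H^I$.

## 3. The grading defined by the poles of the $\mu$-function

**3.1** The algebra $\mathbb H$ acts faithfully on $S$, with $T_s$ acting by $s+k_\alpha\partial_\alpha$. Let $\widehat Z$ be the completion of $Z$ at $W\lambda$, and put $\widehat{\mathbb H}=\widehat Z\otimes_Z\mathbb H$. By flatness, $\widehat{\mathbb H}$ acts faithfully on
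$$\widehat Z\otimes_ZS=\bigoplus_{\nu\in W\lambda}\widehat S\,e_\nu .$$
Here the $e_\nu$ are orthogonal idempotents. The completion of $S$ at $\nu$ has been identified, by translation, with the completion $\widehat S$ at $0$.

The objects of finite length of $\mathscr R^\circ$ are the $\widehat{\mathbb H}$-modules of finite length, and $e_\nu X$ is the generalized $\nu$-weight space of $X$. We write $e_C=e_{\nu_C}$.

For a simple reflection $s=s_\alpha$, define
$$\tau_s(fe_\nu)=\begin{cases}\partial_\alpha(f)\,e_\nu&\text{if }\langle\alpha,\nu\rangle=0,\\ \alpha\,s(f)\,e_{s\nu}&\text{if }\langle\alpha,\nu\rangle=-k_\alpha,\\ s(f)\,e_{s\nu}&\text{otherwise.}\end{cases}$$

These operators belong to $\widehat{\mathbb H}$. To see this, use the coordinates before translation. In the first case,
$$\tau_se_\nu=(k_\alpha-\alpha)^{-1}(T_s-1)e_\nu .$$
In the other two cases,
$$(T_s-k_\alpha/\alpha)\,e_\nu=e_{s\nu}\,\frac{\alpha-k_\alpha}{\alpha}\,s\,e_\nu .$$
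The function $(\alpha-k_\alpha)/\alpha$ is regular at $s\nu$. It vanishes there, to order one, exactly when $\langle\alpha,\nu\rangle=-k_\alpha$. So in every case $\tau_se_\nu=(aT_s+b)e_\nu$, with $a,b\in\widehat Z\otimes_ZS$ and $a$ invertible.

Choose a reduced expression for each $w\in W$, and let $\tau_w$ be the corresponding product. Then $\tau_we_\nu=e_{w\nu}\tau_w$, and
$$\tau_we_\nu=T_wa_we_\nu+\sum_{\ell(y)<\ell(w)}T_ya_ye_\nu,\qquad a_y\in\widehat Z\otimes_ZS,\quad a_w\text{ invertible}.\tag{3.1.1}$$
The same holds with the coefficients and the idempotent $e_{w\nu}$ on the left. Hence, for any choice of reduced expressions, the $\tau_we_\nu$ form a basis of $\widehat{\mathbb H}$ over $\widehat S$, on either side.

**3.2** Let $p(\nu)$ be the number of $\alpha\in\Phi^+$ with $\langle\alpha,\nu\rangle=-k_\alpha$. For a homogeneous polynomial $f$, give $fe_\nu$ the degree $2\deg f+p(\nu)$.

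The difference $p(s\nu)-p(\nu)$ is $1$ if $\langle\alpha,\nu\rangle=k_\alpha$, is $-1$ if $\langle\alpha,\nu\rangle=-k_\alpha$, and is $0$ otherwise. So $\tau_se_\nu$ is a homogeneous operator. Its degree is $-2$ if $\langle\alpha,\nu\rangle=0$, is $1$ if $\langle\alpha,\nu\rangle=\pm k_\alpha$, and is $0$ otherwise.

Let $\mathcal A$ be the graded algebra spanned by the homogeneous operators in $\widehat{\mathbb H}$. Define $\mathcal A_I$ in the same way from $\widehat Z\otimes_Z\mathbb H_I$. For a graded space $X$, write $\dim_vX=\sum_i\dim X_i\,v^i$.

**Proposition:** *(i) The $\tau_we_\nu$ form a basis of $\mathcal A$ over $S$, on either side. In particular, $\mathcal A$ is noetherian, and $\widehat{\mathbb H}$ is the product of its homogeneous components.*

*(ii) We have $\mathcal A=\bigoplus_{u\in W^I}\tau_u\mathcal A_I=\bigoplus_{u\in W^I}\mathcal A_I\tau_{u^{-1}}$.*

*(iii) If $C=xC_+$ and $C_1=xuC_+$, then $e_C\tau_u=\tau_ue_{C_1}$ has degree $d(C,C_1)$. Consequently*
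$$\dim_v e_C\mathcal Ae_{C'}=(1-v^2)^{-n}\sum_{w\in W_\lambda}v^{d(C,wC')}.$$

*Proof:* Write a homogeneous element as $\sum\tau_we_\nu f_{w,\nu}$ with $f_{w,\nu}\in\widehat S$. Discarding from each $f_{w,\nu}$ the terms of the wrong degree does not change the operator. By faithfulness, the $f_{w,\nu}$ are therefore homogeneous polynomials. The same argument works on the left, which proves (i), and it also applies to $\mathcal A_I$.

For $u\in W^I$ and $y\in W_I$, the products $\tau_u\tau_y$ and $\tau_y\tau_{u^{-1}}$ correspond to reduced expressions. This gives (ii).

A reduced expression of $u$ defines a minimal gallery between $C$ and $C_1$. Crossing the wall of a root $\beta$ contributes $d_\beta$ to the degree, which gives the first part of (iii). Finally, if $C'=x'C_+$, then $u\nu_{C'}=\nu_C$ holds exactly when $xu\in W_\lambda x'$. The formula follows. □

**3.3** We denote the graded dual by $*$. The module $(e_C\mathcal A)^*$ belongs to $\mathscr R^\circ$. For $X$ of finite length,
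$$\operatorname{Hom}(X,(e_C\mathcal A)^*)=(e_CX)^*.$$
So $(e_C\mathcal A)^*$ is injective in $\mathscr R^\circ$. By adjunction and (2.2.1), its image under ind is injective and has the same socle as $\mathcal I_C$. Hence
$$\mathcal I_C\simeq\operatorname{ind}\,(e_C\mathcal A)^*.\tag{3.3.1}$$

Let $e_-$ be the sum of the $e_\nu$ with $\nu$ not tempered, and put
$$\mathcal B=\mathcal A/\mathcal Ae_-\mathcal A.$$
The largest tempered submodule of $(e_C\mathcal A)^*$ is $(e_C\mathcal B)^*$. By (2.2.3),
$$\mathcal I_C^{\rm temp}\simeq\operatorname{ind}\,(e_C\mathcal B)^*.\tag{3.3.2}$$

## 4. Highest weights

In this section $\Phi$ spans $V$.

**4.1** For $\nu\in V$, let $\eta(\nu)$ be the point of the closure of $C_+$ nearest to $-\nu$. Put $I=\Delta\cap\eta(\nu)^\perp$. Then
$$\nu=-\eta(\nu)+\nu^+,\qquad\nu^+\in\sum_{\alpha\in I}\mathbb R_{\ge0}\,\alpha .$$
Put $\eta_1=\eta(\nu)$, and repeat the construction with $(V_I,I,-\nu^+)$ in place of $(V,\Delta,\nu)$. This produces a sequence $\eta_1,\eta_2,\dots$.

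A nonzero term strictly decreases the set of simple roots. Two consecutive terms vanish only if the current vector is $0$. So the process reaches $0$ after finitely many steps, and $\nu=-\eta_1+\eta_2-\cdots$.

Fix a total order on $V$ in which longer vectors are greater. We order $W\lambda$ by the lexicographic order of the sequences $(\eta_1,\eta_2,\dots)$.

**4.2 Proposition:** *A simple module in $\mathscr R^\circ$ is determined by its greatest weight.*

*Proof:* Let $L$ be simple with greatest weight $\nu$. Put $\eta=\eta(\nu)$ and $I=\Delta\cap\eta^\perp$. Every weight $\nu'$ of $L$ satisfies
$$|\eta(\nu')|\le|\eta|,\qquad-\langle\nu',\eta\rangle\le\langle\eta(\nu'),\eta\rangle .$$
By the Cauchy–Schwarz inequality, the projection of $\nu'$ on $V_I^\perp$ is $-\eta$ if and only if $\eta(\nu')=\eta$. The sum $L_\eta$ of the corresponding weight spaces is an $\mathbb H_I$-module.

Let $U$ be a simple submodule of $L_\eta$. Then $L$ is a quotient of $\mathbb H\otimes_{\mathbb H_I}U$. If $\nu'$ is a weight of $U$ and $u\in W^I\setminus\{1\}$, then
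$$-\langle u\nu',\eta\rangle=\langle u\eta,\eta\rangle-\langle u\nu'^+,\eta\rangle\le\langle u\eta,\eta\rangle<|\eta|^2 .$$
So the weights of $\mathbb H\otimes_{\mathbb H_I}U$ which project to $-\eta$ occur only in $1\otimes U$. It follows that $L_\eta=U$. It also follows that the sum of all proper submodules of $\mathbb H\otimes_{\mathbb H_I}U$ is proper, so that $L$ is its unique simple quotient.

Thus $L$ is determined by $\eta$ and by the simple $\mathbb H^I$-module $U$. The Iwahori–Matsumoto twist of $U$ has greatest weight $-\nu^+$, and we repeat the argument with this module.

After finitely many steps we reach a simple module with central character $0$. For the central character $0$, the algebra $\mathcal A$ is generated by $S$ and the $\partial_\alpha$. It is the nil-Hecke algebra $\operatorname{End}_{S^W}(S)$, a matrix algebra over $S^W$. So such a module is unique. □

## 5. The truncated complex

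We no longer assume that $\Phi$ spans $V$. Let $\widehat{\mathcal B}=\widehat{\mathbb H}/\widehat{\mathbb H}e_-\widehat{\mathbb H}$ be the completion of $\mathcal B$. Its simple modules are the simple tempered modules of $\mathscr R^\circ$.

**5.1 Lemma:** *If $L\in\mathscr R^\circ$ is simple and tempered, then $\operatorname{Ext}^i_{\widehat{\mathbb H}}(\widehat{\mathcal B},L)=0$ for all $i\ge1$.*

*Proof:* Let $L'$ be any simple tempered module in $\mathscr R^\circ$. Choose $I$ minimal such that $L'$ has a weight in $V_I$. The weights in $V_I$ define an $\mathbb H^I$-submodule of $L'$. Let $\delta$ be a simple submodule of it. By the minimality of $I$, the module $\delta$ is discrete. Put
$$Y=\mathbb H\otimes_{\mathbb H^I}\delta,\qquad\widehat Y=\widehat Z\otimes_ZY .$$
Then $\widehat Y$ maps onto $L'$.

The weights of the finite-dimensional quotients of $Y$ have the form $u(\nu+x)$, where $u\in W^I$, $\nu$ is a weight of $\delta$, and $x\in V_I^\perp\otimes\mathbb C$. Since $\nu\in W\lambda$, comparison of lengths shows that such a weight lies in $W\lambda$ only if $x=0$. In that case it is tempered. Hence $\widehat Y$ is a finitely generated $\widehat{\mathcal B}$-module.

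By flatness and Frobenius reciprocity,
$$\operatorname{Ext}^i_{\widehat{\mathbb H}}(\widehat Y,L)=\operatorname{Ext}^i_{\mathbb H}(Y,L)=\operatorname{Ext}^i_{\mathbb H^I}(\delta,L).$$
Only the summand of $L$ with the same $\mathbb H^I$-central character as $\delta$ contributes. By the same comparison of lengths, its weights lie in $V_I$. It is therefore a tempered $\mathbb H^I$-module, and these groups vanish for $i\geq1$ by **2.3**.

In particular, $\operatorname{Ext}^1_{\widehat{\mathcal B}}(\widehat Y,L)=0$ for every simple $\widehat{\mathcal B}$-module $L$. As $\widehat{\mathcal B}$ is finite over the complete local ring $\widehat Z$, the module $\widehat Y$ is projective over $\widehat{\mathcal B}$. The projective cover of $L'$ is thus a summand of $\widehat Y$. Letting $L'$ vary, we see that $\widehat{\mathcal B}$ is a summand of a finite sum of modules $\widehat Y$. The lemma follows. □

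**5.2** For $\nu\in W\lambda$, let $\operatorname{Neg}(\nu)\subseteq\Delta$ be the set of simple roots with a negative coefficient in $\nu$. For $u\in W$, let $\operatorname{Des}(u)$ be the set of $\alpha\in\Delta$ with $u\alpha<0$. For $J\subseteq\Delta$ put
$$e^J=\sum_{\nu:\ J\subseteq\operatorname{Neg}(\nu)}e_\nu,\qquad\qquad \mathcal T^J=\mathcal Ae^J\otimes_{\mathcal A_{\Delta\setminus J}}e^J\mathcal A .$$
The group $W_{\Delta\setminus J}$ does not change the coefficients of the roots in $J$. So $e^J$ is central in $\mathcal A_{\Delta\setminus J}$, and $\mathcal T^J$ is a well-defined graded $\mathcal A$-bimodule.

For $J'\subset J$ there is a map $\mathcal T^J\to\mathcal T^{J'}$ given by $a\otimes b\mapsto a\otimes b$. With the usual simplicial signs, these maps make
$$\mathcal T_j=\bigoplus_{|J|=j}\mathcal T^J$$
into a complex. We have $\mathcal T_0=\mathcal A$ and $H_0(\mathcal T)=\mathcal B$.

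By **3.2**(ii), $\mathcal T^J$ is a finite sum of copies of $\mathcal Ae^J$ as a left module. It is therefore projective. If $j\geq1$ and $L$ is tempered, then $\operatorname{Hom}_{\mathcal A}(\mathcal T_j,L)=0$.

We write $\langle a\rangle$ for the shift of grading which multiplies $\dim_v$ by $v^a$.

**Proposition:** *For every chamber $C$, the complex $e_C\mathcal T$ of graded right $\mathcal A$-modules is homotopy equivalent to a complex whose term of index $j$ is*
$$\bigoplus_{C_1\in\mathscr C_j(C)}e_{C_1}\mathcal A\,\langle d(C,C_1)\rangle .$$
*If $\nu_C$ is not tempered, all the sets $\mathscr C_j(C)$ are empty.*

*Proof:* Put $\nu=\nu_C$. By **3.2**(ii),
$$e_\nu\mathcal T^J=\bigoplus_{u:\ \operatorname{Des}(u)\subseteq J\subseteq\operatorname{Neg}(u^{-1}\nu)}\tau_u\otimes e_{u^{-1}\nu}\mathcal A .$$
Filter this sum by the length of $u$. Let $\alpha\in J$ and $J'=J\setminus\{\alpha\}$.

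If $\alpha\notin\operatorname{Des}(u)$, the map $\mathcal T^J\to\mathcal T^{J'}$ sends the summand $(u,J)$ identically to the summand $(u,J')$.

If $\alpha\in\operatorname{Des}(u)$, expand $\tau_u$ in the basis $\tau_x\tau_y$, with $x\in W^{\Delta\setminus J'}$ and $y\in W_{\Delta\setminus J'}$. By (3.1.1), only terms with $xy=u$ or $\ell(xy)<\ell(u)$ occur. In both cases $\ell(x)<\ell(u)$. So the summand $(u,J)$ is sent into a lower step of the filtration.

We thus have a finite filtration by subcomplexes which is split in each index. The associated graded complex is a sum over $u$. Its $u$-th term is the tensor product of $\tau_u\otimes e_{u^{-1}\nu}\mathcal A$ with the simplicial complex of the sets $J$ lying between $\operatorname{Des}(u)$ and $\operatorname{Neg}(u^{-1}\nu)$. This is zero or contractible, unless
$$\operatorname{Des}(u)=\operatorname{Neg}(u^{-1}\nu).\tag{5.2.1}$$
In that case it consists of a single term, in index $|\operatorname{Des}(u)|$. Since $e_\nu\mathcal T$ is an iterated cone of these complexes, it is homotopy equivalent to a complex made of the terms satisfying (5.2.1).

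Write $C=xC_+$ and $C_1=xuC_+$, so that $u^{-1}\nu=\nu_{C_1}$. The simple root $xu\alpha$ of $C_1$ is negative on $C$ exactly when $u\alpha<0$. Its coefficient in $\lambda$ is the coefficient of $\alpha$ in $u^{-1}\nu$. So (5.2.1) says that $C_1\in\mathscr C_j(C)$, with $j=|\operatorname{Des}(u)|$. The shift of grading is given by **3.2**(iii).

Finally, suppose that (5.2.1) holds, and write $u^{-1}\nu=\sum_{\alpha\in\Delta} c_\alpha\alpha$. Each $c_\alpha\,u\alpha$ is then a nonnegative multiple of a positive root. Their sum $\nu$ is tempered. □

**5.3 Proposition:** *We have $H_j(\mathcal T)=0$ for $j\ge1$.*

*Proof:* By **5.2**, $e_-\mathcal T$ is contractible, so $e_-H_j(\mathcal T)=0$ for all $j$. Replace each $\mathcal T_j$ by the product $\widehat{\mathcal T}_j$ of its homogeneous components. This operation is exact, and it gives a complex of finitely generated projective left $\widehat{\mathbb H}$-modules with $H_0=\widehat{\mathcal B}$.

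Suppose that $j\geq1$ is minimal with $H_j(\widehat{\mathcal T})\ne0$. This module is finitely generated over $\widehat{\mathcal B}$, so it has a simple tempered quotient $L$. Let $K$ be the kernel of $\widehat{\mathcal T}_j\to\widehat{\mathcal T}_{j-1}$. By the minimality of $j$, the sequence
$$0\to K\to\widehat{\mathcal T}_j\to\cdots\to\widehat{\mathcal T}_0\to\widehat{\mathcal B}\to0$$
is exact. Since $\operatorname{Hom}(\widehat{\mathcal T}_j,L)=0$, we obtain
$$\operatorname{Ext}^{j+1}_{\widehat{\mathbb H}}(\widehat{\mathcal B},L)=\operatorname{Hom}(K,L)\ne0 .$$
This contradicts **5.1**. □

**5.4 Corollary:** *The complex described in Proposition **5.2** is a resolution of $e_C\mathcal B$. In particular,*
$$(1-v^2)^n\dim_ve_C\mathcal Be_{C'}=\sum_{w\in W_\lambda}\sum_j(-1)^j\sum_{C_1\in\mathscr C_j(C)}v^{d(C,C_1)+d(C_1,wC')}.$$

*Proof:* The first assertion combines **5.2** and **5.3**. For the second, multiply on the right by $e_{C'}$ and apply **3.2**(iii). □

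## 6. The position of the square-integrable representations

**6.1** For chambers $C,C'$, define the Laurent polynomial
$$\Theta_{C,C'}(v)=\sum_{w\in W_\sigma}\sum_{j=0}^n(-1)^j\sum_{C_1\in\mathscr C_j(C)}v^{d(C,C_1)+d(C_1,wC')}.$$

**Theorem:** *Suppose that $\lambda$ is in the span of $\Phi$. Let $P,P'\in\mathcal P(M)$ lie in the chambers $C,C'$.*

*(i) There is an exact sequence of representations of $G$*
$$0\to\mathcal I_P^{\rm temp}\to\bigoplus_{C_1\in\mathscr C_0(C)}\mathcal I_{C_1}\to\bigoplus_{C_1\in\mathscr C_1(C)}\mathcal I_{C_1}\to\cdots\to\bigoplus_{C_1\in\mathscr C_n(C)}\mathcal I_{C_1}\to0 .$$

*(ii) The representation $i_P^G\sigma$ has an irreducible tempered subrepresentation if and only if $\Theta_{C,C}\neq0$.*

*(iii) If $\sigma$ is a pole of $\mu$ of order $n$, then*
$$\mathcal I_P^{\rm temp}\simeq\bigoplus_{\pi\in\mathcal E_2(G,\sigma)}\pi^{\oplus m_P(\pi)},$$
*so that (i) is the sequence (##). Moreover, $\Theta_{C,C'}$ is divisible by $(1-v^2)^n$, and formula (#) holds.*

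*Proof:* Take the graded dual of the resolution in **5.4** and apply the exact functor ind. By (3.3.1) and (3.3.2), this gives (i).

Splitting the sum over $W_\sigma$ into cosets of $W_\lambda$, we obtain from **5.4**
$$\Theta_{C,C'}(v)=(1-v^2)^n\sum_{w\in W_\sigma/W_\lambda}\dim_ve_C\mathcal Be_{wC'}.\tag{6.1.1}$$
The series in the sum have nonnegative coefficients. For $C'=C$, their sum is nonzero exactly when the image of $e_C$ in $\mathcal B$ is nonzero. By (3.3.2), this means that $\mathcal I_P^{\rm temp}\neq0$. By **1.5**, it is equivalent to $m_P(\pi)\ne0$ for some irreducible tempered $\pi$. This proves (ii).

Now let $\sigma$ be a pole of order $n$. By (H) and **1.3**, $\Phi$ spans $V$. Let $L\in\mathscr R^\circ$ be simple and tempered. It occurs in $\operatorname{res}\pi$ for an irreducible summand $\pi$ of the tempered representation $\operatorname{ind}L$. By **1.4**, $\pi$ is square-integrable, so $L$ is discrete.

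By **2.3**, every tempered object of $\mathscr R^\circ$ is then semisimple. In particular, $(e_C\mathcal B)^*$ is the tempered part of the socle of $(e_C\mathcal A)^*$. By **3.3**, this gives
$$(e_C\mathcal B)^*\simeq\bigoplus_{L\text{ discrete}}L^{\oplus m_C(L)}.\tag{6.1.2}$$
So $\mathcal B$ is finite-dimensional, and $\mathcal I_P^{\rm temp}$ is semisimple. The multiplicities in $\mathcal I_P^{\rm temp}$ are given by **1.5**, and the divisibility follows from (6.1.1).

We now compute $m_{P'}(\mathcal I_P^{\rm temp})$ in two ways, using (2.2.1), (2.2.2) and (3.3.2):
$$\sum_{\pi\in\mathcal E_2(G,\sigma)}m_P(\pi)m_{P'}(\pi)=\sum_{w\in W_\sigma/W_\lambda}\dim e_C\mathcal Be_{wC'}=\lim_{v\to1}\frac{\Theta_{C,C'}(v)}{(1-v^2)^n}.$$
Put $v=e^t$. The denominator is $(-2t)^n(1+O(t))$, and the coefficient of $t^n$ in $v^a$ is $a^n/n!$. The limit is therefore the right-hand side of (#). □

**6.2 Corollary:** *Let $\sigma$ be any irreducible cuspidal representation of $M$ which is unitary on $T_G$, and let $P$ lie in $C$. Then $i_P^G\sigma$ has a square-integrable subrepresentation if and only if $\sigma$ is a pole of $\mu$ of order $n$ and*
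$$\sum_{w\in W_\sigma}\sum_{j=0}^n(-1)^j\sum_{C_1\in\mathscr C_j(C)}\bigl(d(C,C_1)+d(C_1,wC)\bigr)^n\ne0 .$$
*The criterion for a square-integrable quotient is obtained by replacing $C$ with $-C$.*

*Proof:* The condition on the pole is necessary by (H). When it holds, (#) shows that the displayed integer is $(-2)^nn!\sum_\pi m_P(\pi)^2$. We conclude by **1.1**. □

**6.3** It remains to separate the elements of $\mathcal E_2(G,\sigma)$. Assume that $\sigma$ is a pole of order $n$. Let $b(C,C')$ be the right-hand side of (#), with $W_\lambda$ in place of $W_\sigma$. We shall see that it depends only on $\nu_C$ and $\nu_{C'}$, so that $b$ is a matrix indexed by $W\lambda$.

Order $W\lambda$ as in **4.1**. Let $\nu_1>\dots>\nu_r$ be the weights whose row in $b$ is not a linear combination of the rows of greater weights. Let $g_j(C)$ be the minor of $b$ with rows $\nu_1,\dots,\nu_j$ and columns $\nu_1,\dots,\nu_{j-1},\nu_C$. Let $g_j$ be its value for $\nu_C=\nu_j$, and put $g_0=1$. Define
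$$m_j(C)=\frac{g_j(C)}{\sqrt{g_{j-1}\,g_j}}\qquad(1\le j\le r).$$

**Theorem:** *The functions $m_1,\dots,m_r$ are well defined, take values in $\mathbb N$, and are permuted by $W_\sigma$. To each $\pi\in\mathcal E_2(G,\sigma)$ correspond a $W_\sigma$-orbit $O_\pi\subseteq\{1,\dots,r\}$ and an integer $e_\pi\ge1$ such that*
$$m_P(\pi)=e_\pi\sum_{j\in O_\pi}m_j(C)\qquad\text{whenever $P$ lies in $C$.}$$
*Every orbit $O$ occurs, and*
$$\sum_{\pi:\ O_\pi=O}e_\pi^2=\frac{[W_\sigma:W_\lambda]}{|O|}.$$

*In particular, $\pi$ embeds in $i_P^G\sigma$ if and only if $g_j(C)\ne0$ for some $j\in O_\pi$. If $W_\sigma=W_\lambda$, the elements of $\mathcal E_2(G,\sigma)$ can be numbered $\pi_1,\dots,\pi_r$ so that $m_P(\pi_j)=m_j(C)$.*

*Proof:* By **5.4** and (6.1.2), the same passage to the limit as above gives
$$b(C,C')=\sum_{L\text{ discrete}}m_C(L)\,m_{C'}(L).$$
Thus $b=\mathsf F\,\mathsf F^{\mathsf t}$, where $\mathsf F$ is the matrix of weight multiplicities of the discrete modules in $\mathscr R^\circ$.

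By **4.2**, the columns of $\mathsf F$ have distinct greatest weights. So $\mathsf F$ is in echelon form and has independent columns, and the rows of $b$ satisfy the same linear relations as those of $\mathsf F$. It follows that $\nu_1,\dots,\nu_r$ are exactly the greatest weights of the discrete modules. Call these modules $L_1,\dots,L_r$.

Put $a_i=\dim e_{\nu_i}L_i$, which is positive. We have $e_{\nu_i}L_j=0$ for $i<j$. The submatrix defining $g_j(C)$ is therefore a product of two triangular $j\times j$ matrices, and
$$g_j(C)=(a_1\cdots a_j)\,(a_1\cdots a_{j-1})\,m_C(L_j),\qquad g_j=(a_1\cdots a_j)^2 .$$
Hence $m_j(C)=m_C(L_j)$. By (2.2.2), $W_\sigma$ permutes these functions as $R_\lambda$ permutes the $L_j$.

By Clifford theory, for $\pi\in\mathcal E_2(G,\sigma)$ we have
$$\operatorname{res}\pi\simeq\bigoplus_{j\in O_\pi}L_j^{\oplus e_\pi}$$
for a single orbit $O_\pi$. Together with (2.2.1), this gives the formula for $m_P(\pi)$.

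Finally, let $j\in O$. By adjunction, $\operatorname{ind}L_j\simeq\bigoplus_{O_\pi=O}\pi^{\oplus e_\pi}$. The multiplicity of $L_j$ in $\operatorname{res}\operatorname{ind}L_j$ is thus $\sum_{O_\pi=O} e_\pi^2$. By (2.2.2), it is also $|R_\lambda|/|O|$. □

## Appendix A: The case of a split group of type $G_2$

**A.1** Let $G$ be split of type $G_2$, with short simple root $\alpha$ and long simple root $\beta$. Let $M$ be a split maximal torus. Take $\sigma_0=1$ and $\lambda=\omega_\alpha$, the fundamental weight attached to $\alpha$. This is the case of the terms (2)+(7)+(10) in [H, A.3]. Here $\Phi$ consists of all the roots, $n=2$, and $W_\sigma=W_\lambda=\{1,s_\beta\}$.

Number the chambers cyclically $c_0,\dots,c_{11}$, so that $c_2$ is the dominant chamber, $c_1=s_\alpha c_2$ and $c_3=s_\beta c_2$. Then $s_\beta c_i=c_{5-i}$. For $i=0,\dots,5$, the integers $d(c_{i-1},c_i)$ are
$$0,\ 1,\ 1,\ -2,\ 1,\ 1,$$
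and they repeat with period $6$. Their sum is $2$, so $\sigma$ is a pole of order $n$.

**A.2** The chambers $c_6,\dots,c_{11}$ correspond to weights which are not tempered. The other chambers are given, up to $s_\beta$, by the following table.

| $C$ | $\mathscr C_0(C)$ | $\mathscr C_1(C)$ | $\mathscr C_2(C)$ |
|---|---|---|---|
| $c_0$ | $c_0$ | $c_{11}$ | none |
| $c_1$ | $c_1$ | $c_6,\ c_{11}$ | $c_7$ |
| $c_2$ | $c_2$ | $c_6,\ c_{11}$ | $c_8$ |

One finds $\Theta_{c_0,c_0}=0$ and
$$\Theta_{c_2,c_2}=v^{-2}(1-v^4)^2,\qquad\Theta_{c_1,c_2}=(v+v^{-1})(1-v^2)^2,\qquad\Theta_{c_1,c_1}=2(1-v^2)^2 .$$
For instance, when $C=C'=c_1$, the chambers $c_1,c_6,c_{11},c_7$ contribute the exponents $0,2,2,4$, each twice. The right-hand side of (#) is then $\frac18\cdot2\,(0-4-4+16)=2$.

**A.3** We have $\nu_{c_2}>\nu_{c_1}$, and on these two weights
$$b=\begin{pmatrix}4&2\\2&2\end{pmatrix}.$$
All the other rows of $b$ vanish. By **6.3**, there are exactly two square-integrable representations $\pi_1,\pi_2$ with cuspidal support $\sigma$, as is known from [Mu]. Their multiplicities are:

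| | $c_2,\ c_3$ | $c_1,\ c_4$ | other chambers |
|---|---|---|---|
| $\pi_1$ | $2$ | $1$ | $0$ |
| $\pi_2$ | $0$ | $1$ | $0$ |

So $\pi_1$ embeds in $i_P^G\sigma$ for exactly four of the twelve Borel subgroups containing $M$, and $\pi_2$ for exactly two. For $C=c_1$, the sequence (##) is
$$0\to\pi_1\oplus\pi_2\to\mathcal I_{c_1}\to\mathcal I_{c_6}\oplus\mathcal I_{c_{11}}\to\mathcal I_{c_7}\to0 .$$
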